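\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Estimates for complete gradient Schouten solitons]{A short proof of the estimates for complete gradient Schouten solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Borges's sharp estimates for the scalar curvature and the potential function of a complete nonsteady gradient Schouten soliton. The curvature bounds come from a one-line estimate for the length of a gradient line. The assertions on the potential then follow because its differential decays exponentially when pulled back by the gradient flow.
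\end{abstract}

\maketitle

\section{Introduction and Main Result}

A {\it gradient Schouten soliton} $(M^n,g,f,\lambda)$ consists of a connected Riemannian manifold of dimension $n\geq2$, a smooth {\it potential function} $f$ and a real number $\lambda$, related by
\begin{align}\label{soliton}
	Ric+\nabla\nabla f=\left(\frac{R}{2(n-1)}+\lambda\right)g,
\end{align}
where $R$ denotes the scalar curvature. The cases $\lambda>0$, $\lambda=0$ and $\lambda<0$ are known as {\it shrinking}, {\it steady} and {\it expanding}. By {\it complete} we mean that the metric is complete; the vector field $\nabla f$ is not assumed to be complete.

These solitons were introduced by Catino and Mazzieri \cite{CM}, who classified the compact ones, the complete steady ones and the complete three-dimensional shrinking ones. They also obtained $R\geq0$ for shrinking solitons from the associated ancient flow, whose construction uses the completeness of $\nabla f$ (see \cite{CMM}). The general estimates are due to Borges \cite[Theorem 1.1]{B}, and our purpose is to give a simpler proof of them.

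\begin{theorem}[Borges]\label{main}
	Suppose that $(M^n,g,f,\lambda)$ is a complete gradient Schouten soliton, that $\lambda\neq0$ and that $f$ is not constant. For $\lambda>0$, the function $f$ has a global minimum $f_0$ and $\sup_M f=+\infty$. For $\lambda<0$, it has a global maximum $f_0$ and $\inf_M f=-\infty$. In both cases, everywhere on $M$,
	\begin{align}\label{scalar}
		0\leq\lambda R\leq2(n-1)\lambda^2,
	\end{align}
	\begin{align}\label{gradient}
		2\lambda(f-f_0)\leq|\nabla f|^2\leq4\lambda(f-f_0).
	\end{align}
\end{theorem}

The statement in \cite{B} also assumes that $M$ is noncompact, which here is a consequence. The lower bounds are equalities on $\mathbb{R}^n$ with $f=\lambda|x|^2/2$. The upper bounds are equalities on $\mathbb{R}\times N^{n-1}$ with $Ric_N=2\lambda g_N$ and $f=\lambda x^2$.

The only earlier proof of the full theorem that we know is the original one; the later papers \cite{B2,BRS} quote it. That proof studies a second order differential inequality for $|\nabla f|^2$ along the integral curves of $\nabla f/|\nabla f|^2$. It establishes two lower bounds for the solutions, a monotonicity formula and an exponential growth estimate, with several cases to distinguish, and then shows that fast growth contradicts completeness. A separate argument, with regular values and minimizing geodesics, shows that $f$ has a single critical value.

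We use instead the flow of the gradient itself, whose nonconstant orbits never reach a critical point, and we make two observations. First, if \eqref{scalar} fails at a regular point, then half of the orbit through it has finite length (Lemma \ref{length}), although $R$ is unbounded on that half. This replaces the whole analysis of the second order inequality. Second, once \eqref{scalar} is known, the flow contracts $df$ exponentially. This gives the extremum, the uniqueness of the critical value and \eqref{gradient} together.

Several ingredients are borrowed. The formulas of Proposition \ref{identities} come from \cite{CM}, and we prove them again for completeness. Inequality \eqref{riccati}, written in another parameter, is also the starting point of \cite{B}. The idea of opposing a length bound to completeness and the use of the trace identity on open sets of critical points are from \cite{B} as well. Lemma \ref{length} is a form of the classical focusing estimate for hypersurfaces (Remark \ref{focusing}), and a related Riccati argument, under a sign condition on the radial curvature, appears in \cite[Section 4]{CMM}.

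Section \ref{prelim} contains the local computations. In Section \ref{flow} we bring in completeness and prove Theorem \ref{main}.

\section{Preliminary Results}\label{prelim}

From now on $\lambda\neq0$. To treat both signs of $\lambda$ at once, put
\begin{align*}
	u=\frac{f}{\lambda},\qquad h=1+\frac{R}{2(n-1)\lambda},\qquad T=\frac{Ric}{\lambda}.
\end{align*}
Then \eqref{soliton} reads
\begin{align}\label{normalized}
	T+\nabla\nabla u=hg,
\end{align}
and \eqref{scalar} is equivalent to $1\leq h\leq2$. A point is {\it regular} if $\nabla u\neq0$ there.

\begin{proposition}[\cite{CM}]\label{identities}
	On a gradient Schouten soliton with $\lambda\neq0$ we have
	\begin{align}
		\Delta u&=2(n-1)-(n-2)h,\label{trace}\\
		d|\nabla u|^2&=2h\,du,\label{differential}
	\end{align}
	and, at every regular point,
	\begin{align}\label{riccati}
		\langle\nabla h,\nabla u\rangle\geq2(h-1)(h-2).
	\end{align}
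\end{proposition}

\begin{proof}
	Since $\tr T=2(n-1)(h-1)$, the trace of \eqref{normalized} is \eqref{trace}. The contracted Bianchi identity gives $\dv T=(n-1)dh$, and the Ricci identity gives $\dv\nabla\nabla u=d\Delta u+Ric(\nabla u,\cdot)$. So the divergence of \eqref{normalized} is
	\begin{align*}
		(n-1)dh-(n-2)dh+Ric(\nabla u,\cdot)=dh.
	\end{align*}
	Hence $T(\nabla u,\cdot)=0$, and \eqref{differential} follows by evaluating \eqref{normalized} on $\nabla u$. Taking the divergence of $T(\nabla u,\cdot)=0$, we get
	\begin{align*}
		(n-1)\langle\nabla h,\nabla u\rangle=-\langle T,\nabla\nabla u\rangle=|T|^2-h\tr T.
	\end{align*}
	At a regular point $T$ has a zero eigenvalue, so $|T|^2\geq(\tr T)^2/(n-1)$. The right hand side is therefore at least
	\begin{align*}
		\tr T\left(\frac{\tr T}{n-1}-h\right)=2(n-1)(h-1)(h-2),
	\end{align*}
	which proves \eqref{riccati}.
\end{proof}

Let $\alpha$ be an integral curve of $\nabla u$ through a regular point. By uniqueness for ordinary differential equations, all of its points are regular. Write $v(t)=|\nabla u|(\alpha(t))$ for its speed and $h(t)$ for $h(\alpha(t))$. By \eqref{differential} and \eqref{riccati},
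\begin{align}\label{system}
	v'=hv,\qquad h'\geq2(h-1)(h-2).
\end{align}

\begin{lemma}\label{length}
	Let $\psi=v/(h-2)$. If $h\neq2$ on $[t_1,t_2]$, then the length of $\alpha|_{[t_1,t_2]}$ is at most $\psi(t_1)-\psi(t_2)$.
\end{lemma}

\begin{proof}
	By \eqref{system},
	\begin{align*}
		\psi'=\frac{hv}{h-2}-\frac{vh'}{(h-2)^2}\leq\frac{hv-2(h-1)v}{h-2}=-v.
	\end{align*}
	Integrate from $t_1$ to $t_2$.
\end{proof}

\begin{remark}\label{focusing}
	The choice of $\psi$ has a geometric explanation, which is not needed below. The regular level sets of $u$ have mean curvature
	\begin{align*}
		H=\dv\frac{\nabla u}{|\nabla u|}=\frac{(n-1)(2-h)}{|\nabla u|},
	\end{align*}
	so $\psi=-(n-1)/H$. In terms of the arc length $s$, the inequality $\psi'\leq-v$ becomes $dH/ds\leq-H^2/(n-1)$. This is the Riccati inequality for parallel hypersurfaces whose normal Ricci curvature vanishes.
\end{remark}

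\section{The Gradient Flow and Proof of Theorem \ref{main}}\label{flow}

We begin with the bounds on the scalar curvature.

\begin{proposition}\label{bounds}
	Under the hypotheses of Theorem \ref{main}, $1\leq h\leq2$ on $M$.
\end{proposition}

\begin{proof}
	Let $U$ be the open set where $h\notin[1,2]$. Suppose that $U$ contains a regular point $p$, and let $\alpha$ be the maximal integral curve of $\nabla u$ with $\alpha(0)=p$. Consider the half $t\geq0$ of $\alpha$ if $h(p)>2$, and the half $t\leq0$ if $h(p)<1$. By \eqref{system}, $h'>0$ while $\alpha$ is in $U$, so $h$ moves away from $[1,2]$ as we travel from $p$ along the chosen half. This half therefore stays in $U$, and on it
	\begin{align}\label{drift}
		h'\geq2(h(p)-1)(h(p)-2)>0.
	\end{align}
	The function $\psi$ is positive on it in the first case and negative in the second. Lemma \ref{length}, applied to $[0,t]$ or to $[t,0]$ respectively, shows that the half has length at most $|\psi(0)|$. As $g$ is complete, it lies in a compact set. Hence it is defined on an unbounded time interval and $h$ is bounded along it, contrary to \eqref{drift}.

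	Thus $\nabla u=0$ on $U$, and \eqref{trace} gives $(n-2)h=2(n-1)$ there. Conversely, this equation forces $n>2$ and $h>2$ wherever it holds. So $U$ is its solution set, and is closed as well as open. Since $u$ is not constant, $U\neq M$, and by connectedness $U$ is empty.
\end{proof}

The rest of the argument uses only \eqref{differential} and these bounds.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
	Proposition \ref{bounds} is \eqref{scalar}. Let $\phi_t$ be the flow of $-\nabla u$. Fix any $p\in M$ and set $b(t)=|\nabla u|^2(\phi_t(p))$. By \eqref{differential}, $b'=-2hb$. Since $h$ is bounded, the speed $\sqrt{b}$ is bounded on bounded time intervals, so the completeness of $g$ implies that $\phi_t$ is defined for all $t\in\mathbb{R}$. Moreover, $1\leq h\leq2$ gives
	\begin{align}\label{decay}
		e^{-4t}b(0)\leq b(t)\leq e^{-2t}b(0),\qquad t\geq0.
	\end{align}
	The forward orbit of $p$ thus has finite length, and converges to a point $p_\infty\in M$. As $u(p)-u(p_\infty)=\int_0^\infty b(t)\,dt$, integration of \eqref{decay} yields
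	\begin{align}\label{drop}
		\frac14|\nabla u|^2(p)\leq u(p)-u(p_\infty)\leq\frac12|\nabla u|^2(p).
	\end{align}

	We claim that $u(p_\infty)$ is independent of $p$. The functions $u_t=u\circ\phi_t$ satisfy $\partial_tu_t=-|\nabla u|^2\circ\phi_t$. Applying $d$ and using \eqref{differential}, we find
	\begin{align*}
		\partial_t(du_t)=-\phi_t^*(2h\,du)=-2(h\circ\phi_t)\,du_t.
	\end{align*}
	At each point of $M$ this is a linear equation in a fixed cotangent space, and $h\geq1$ gives $|du_t|\leq e^{-2t}|du|$ for $t\geq0$. If $\gamma$ is a smooth path from $p$ to $q$, it follows that
	\begin{align*}
		|u(p_\infty)-u(q_\infty)|=\lim_{t\to\infty}|u_t(p)-u_t(q)|\leq\lim_{t\to\infty}e^{-2t}\int_\gamma|du|\,ds=0.
	\end{align*}
	This proves the claim.

	Denote the common value by $u_0$. Then \eqref{drop} becomes
	\begin{align}\label{final}
		2(u-u_0)\leq|\nabla u|^2\leq4(u-u_0).
	\end{align}
	In particular $u\geq u_0$, so $u_0=u(p_\infty)$ is the global minimum of $u$. If $p$ is regular, then $b(-t)\geq e^{2t}b(0)\to+\infty$ as $t\to+\infty$, and \eqref{final} shows that $u$ is unbounded above.

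	Finally, recall that $f=\lambda u$ and put $f_0=\lambda u_0$. If $\lambda>0$, then $f_0=\min_Mf$ and $\sup_Mf=+\infty$. If $\lambda<0$, then $f_0=\max_Mf$ and $\inf_Mf=-\infty$. Multiplying \eqref{final} by $\lambda^2$ gives \eqref{gradient}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} V. Borges, \textit{On complete gradient Schouten solitons}. Nonlinear Analysis 221 (2022), Paper No. 112883. arXiv:2102.05605.

\bibitem{B2} V. Borges, \textit{Rigidity of Bach-flat gradient Schouten solitons}. arXiv:2103.12796.

\bibitem{BRS} V. Borges, H. A. Rosero-Garc\'ia and J. P. dos Santos, \textit{Topology at infinity of complete gradient Schouten solitons}. arXiv:2310.04263.

\bibitem{CM} G. Catino and L. Mazzieri, \textit{Gradient Einstein solitons}. Nonlinear Analysis 132 (2016), 66--94. arXiv:1201.6620.

\bibitem{CMM} G. Catino, L. Mazzieri and S. Mongodi, \textit{Rigidity of gradient Einstein shrinkers}. Communications in Contemporary Mathematics 17 (2015), no. 6, 1550046. arXiv:1307.3131.

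\end{thebibliography}

\end{document}
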